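\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}\newcommand{\cI}{\mathcal I}\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}\newcommand{\gep}{\varepsilon}
\newcommand{\CONE}{\mathrm{CONE}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1.}}

\title{The unconditional variational formula\\ for a copolymer in a micro-emulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

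\begin{document}
\maketitle

\begin{abstract}
We study the model of den Hollander and P\'etr\'elis for a random copolymer of length $n$ in a
random emulsion of oil and water blocks of size $L_n$. The known variational formulas for its
quenched free energy rest on an unproved assumption, the strict concavity of the free energy
along a single linear interface. Their published version also needs $L_n$ to be non-decreasing
and $o(n/\log n)$.

We prove the assumption. By a separate argument, we show that the \emph{variational formula}
holds as soon as $L_n\to\infty$ and $L_n=o(n)$, with or without a bound on the vertical
displacement of the path. The condition $L_n=o(n)$ cannot be weakened. The free energy turns out
to be the unique zero of the time constant of a last-passage problem on the block scale, and we
obtain explicit bounds on the finite-size error.

As an application, we characterize the localization transition without any hypothesis on
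percolation frequencies. We also show that the \emph{saturated phases} predicted for the
supercritical regime, in which the copolymer would avoid the water blocks, do not occur.

\medskip\noindent
\emph{AMS subject classifications.} 60F10, 60K35, 60K37, 82B44.
\end{abstract}

\section{Introduction and main results}

Section~\ref{s:model} describes the model, Section~\ref{s:results} contains the four theorems of
the paper, and Section~\ref{s:disc} compares them with earlier work. The objects that enter the
variational formula are constructed in Section~\ref{s:key}, and the propositions stated there are
proved in Section~\ref{s:props}. Sections~\ref{s:main}--\ref{s:phase} contain the proofs of the
theorems. Path counting and concentration inequalities are treated in
Appendices~\ref{a:entropy}--\ref{a:conc}. Background on disordered polymers can be found in
\cite{G07,dH09}.

\subsection{Model and free energy}\label{s:model}

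We use the model of \cite{dHP12}.

\head{Paths}
Let $\cW_n$ be the set of $n$-step self-avoiding paths $\pi$ in $\Z^2$ with $\pi_0=(0,1)$ and
steps in $\{(1,0),(0,1),(0,-1)\}$. Monomer $i$ occupies the bond $(\pi_{i-1},\pi_i)$.

\head{Disorder in the copolymer}
The monomer types $\omega=(\omega_i)_{i\in\N}$ are i.i.d.\ and uniform on $\{A,B\}$. For
$(\alpha,\beta)$ in $\CONE=\{\alpha\ge|\beta|\}$, put
\[
\xi_i=\beta\,1\{\omega_i=B\}-\alpha\,1\{\omega_i=A\},\qquad
h=\tfrac{\alpha-\beta}2=-\E\xi_i\ge0 .
\]

\head{Disorder in the emulsion}
Let $L\ge2$ be an integer. The block in column $j\in\N_0$ and row $k\in\Z$ is
$(jL,(j+1)L]\times(kL,(k+1)L]$, and the vertical axis is counted as part of column $0$. This
block has label $\Omega(j,k)=A$ (oil) with probability $p\in(0,1)$ and $\Omega(j,k)=B$ (water)
otherwise. The labels are independent of each other and of $\omega$. A bond belongs to the block
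containing its midpoint and inherits the label of that block, except that a horizontal bond
between an $A$-block and a $B$-block has label $A$.

\head{Vertical displacement}
Put $v_0(\pi)=0$, and let $v_{j+1}(\pi)$ be the row of the last bond of $\pi$ in column $j$. For
$M\in\N\cup\{\infty\}$, let $\cW_{n,M}$ consist of the $\pi\in\cW_n$ with
$|v_{j+1}(\pi)-v_j(\pi)|\le M$ for every column $j$ that $\pi$ visits. Thus
$\cW_{n,\infty}=\cW_n$.

\head{Hamiltonian and free energy}
Define
\[
H(\pi)=\sum_{i=1}^n\xi_i\,1\{(\pi_{i-1},\pi_i)\text{ has label }B\},\qquad
f_{n,L}(M)=\frac1n\log\sum_{\pi\in\cW_{n,M}}e^{H(\pi)} .
\]

\subsection{Variational formula for the quenched free energy}\label{s:results}

The following quantities are defined precisely in Section~\ref{s:key}. A passage through a column
has a \emph{type} $\Theta\in\cV$. If it takes $uL$ steps, then its free energy per step is
$\psi(\Theta,u)$. The set $\cB$ collects the possible assignments $\Theta\mapsto u_\Theta$, and
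$\cR_{p,M}$ is the set of frequencies with which the types can be sampled. Put
\[
V(\rho,u)=\frac{\int_\cV u_\Theta\,\psi(\Theta,u_\Theta)\,\rho(d\Theta)}
{\int_\cV u_\Theta\,\rho(d\Theta)} .
\]
Finally, $\Gamma_M(\lambda)$, $\lambda>0$, is the \emph{time constant} of a last-passage problem
on the block scale, in which every monomer is charged $\lambda$.

\begin{theorem}\label{t:main}
Let $(\alpha,\beta)\in\CONE$, $p\in(0,1)$ and $M\in\N\cup\{\infty\}$. The function $\Gamma_M$
has a unique zero $f(M)=f(M;\alpha,\beta)$. For every sequence $(L_n)$ with $L_n\to\infty$ and
$L_n/n\to0$,
\begin{equation}\label{e:var}
\lim_{n\to\infty}f_{n,L_n}(M)=f(M)=\sup_{\rho\in\cR_{p,M}}\ \sup_{u\in\cB}\ V(\rho,u),
\end{equation}
where the limit holds almost surely and in $L^1(\P)$.
\end{theorem}

The convergence is quantitative. Write $\gep(x)=\sqrt{(\log x)/x}$.

\begin{theorem}\label{t:rate}
There is a $C=C(\alpha,\beta,p)$ with the following properties.

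{\rm(a)} For every $M\in\N\cup\{\infty\}$ and almost every $(\omega,\Omega)$ there is an $N_0$
such that
\[
|f_{n,L}(M)-f(M)|\le C\,[\gep(L)+\gep(n/L)]\qquad\text{for all }L\ge2\text{ and }n\ge N_0L .
\]

{\rm(b)} $0\le f(\infty)-f(M)\le C(\log M)/M$ for all integers $M\ge2$.
\end{theorem}

Let $\phi^\cI(\mu)$ be the free energy per step along a single linear interface, for paths that
make $\mu$ steps per horizontal step.

\begin{theorem}\label{t:conc}
For every $(\alpha,\beta)\in\CONE$, the function $\mu\mapsto\mu\phi^\cI(\mu)$ is strictly concave
on $[1,\infty)$.
\end{theorem}

The last theorem concerns the unrestricted model. Write $f=f(\infty;\alpha,\beta)$ and
$f_\cD=f(\infty;\alpha-\beta,0)$. As explained in Section~\ref{s:phase}, $f_\cD$ is the
\emph{delocalized free energy}, obtained by suppressing the reward for following an interface.
Put
\begin{equation}\label{e:Phi}
\Phi(\lambda)=\sup_{\mu\ge1}\mu\,[\phi^\cI(\mu)-\lambda],\qquad\lambda>0 .
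\end{equation}

\begin{theorem}\label{t:phase}
Let $(\alpha,\beta)\in\CONE$, $p\in(0,1)$ and $M=\infty$.

{\rm(a)} $f\ge f_\cD$, with strict inequality if and only if
$\Phi(f_\cD)>-f_\cD+\log\coth(f_\cD/2)$.

{\rm(b)} $f_\cD$ is a strictly decreasing function of $\alpha-\beta\in[0,\infty)$.

{\rm(c)} The supremum in \eqref{e:var} becomes strictly smaller when it is restricted to the
$\rho$ that are carried by dry types, i.e., types that require no travel through $B$-blocks.
\end{theorem}

\subsection{Discussion}\label{s:disc}

{\bf Earlier work.}
The model goes back to den Hollander and Whittington \cite{dHW06}, who forced the path through
the corners of the blocks. Den Hollander and P\'etr\'elis \cite{dHP12} removed that constraint,
and stated the variational formula for $M<\infty$ and non-decreasing $L_n$. The published version
\cite{dHP16} reaches $M=\infty$ and adds a slope-based formula. It asks that $L_n$ be
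non-decreasing and that $L_n(\log n)/n\to0$, a condition that also enters the proof in
\cite{dHP12}. Both papers \emph{assume} the statement of Theorem~\ref{t:conc}.

So the shape of \eqref{e:var} and the passage to $M=\infty$ are due to these authors. (We keep
only those coordinates of their column types on which $\psi$ depends.) What is new in
Theorems~\ref{t:main}--\ref{t:rate} is that there is no assumption, that the range of block sizes
is complete, and that the free energy is the root of one equation and comes with error bounds.
Theorem~\ref{t:conc} is not needed for this. It removes the assumption wherever it is used in
\cite{dHP12,dHP16}, in particular from the slope-based formula \cite[Theorem 1.1]{dHP16}.

\head{The range of block sizes}
If $\alpha>\beta$, then the condition $L_n/n\to0$ is necessary for a non-random limit. Indeed, if
$L_n\ge\delta n$ along a subsequence, then along it the paths stay in a fixed finite set of
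blocks. These blocks are all oil with positive probability and all water with positive
probability, and the two resulting free energies differ by $h+o(1)$. At the other end,
Theorem~\ref{t:rate}(a) covers fixed $L$, where the model is a directed polymer with bulk
disorder, and places its free energy within $C\gep(L)$ of $f(M)$.

\head{Phase diagram}
In \cite[Section 2.2]{dHP16} the critical curve is expressed through $\phi^\cI$ subject to a
hypothesis on the optimal frequencies. Theorem~\ref{t:phase}(a) gives such a criterion without
any hypothesis. In the supercritical regime, \cite{dHP16} also derives from two hypotheses a
saturated delocalized phase $\cD_2$, and conjectures a saturated localized phase. On $\cD_2$ one
would have $f_\cD=f_{\cD_2}$, where $f_{\cD_2}$ is a lower bound for $f_\cD$ that does not depend
on $(\alpha,\beta)$. By Theorem~\ref{t:phase}(b) this never happens, so these two hypotheses
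cannot both hold. Part (c) excludes saturation in the localized phase as well. However costly the
water is, the copolymer occasionally takes a shortcut through it.

\head{Methods}
Charging $\lambda$ per monomer turns the ratio $V$ into an additive functional, as in fractional
programming \cite{D67}. The resulting last-passage problem involves neither $n$ nor $L$, which is
why no regularity of $(L_n)$ is needed. The error bounds combine concentration with approximate
additivity, in the spirit of \cite{AZ13}.

Theorem~\ref{t:conc} adapts two ideas of Giacomin and Toninelli: smoothing by rare stretches
(\cite{GT06a}, building on \cite{BG04}), and the meeting of two replicas in the localized phase
\cite{GT06b}. Our treatment of tilted binary disorder is related to \cite{CdH13}. For the model
with the corner constraint, regularity of the free energy was studied in \cite{dHP09}.
Theorem~\ref{t:phase} is a strict inequality of the kind proved for first-passage percolation by
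van den Berg and Kesten \cite{vdBK93} (see also \cite{J23}). We use their idea of modifying the
environment, and combine it with an insertion of columns.

\head{What is not settled}
We do not claim that the rates in Theorem~\ref{t:rate} are optimal. We also do not treat the
saturated phases of \cite{dHP16} in the subcritical regime, where the water cannot be avoided.

\section{Key ingredients of the variational formula}\label{s:key}

We go up one scale at a time: bulk and interface in Section~\ref{s:micro}, one column in
Section~\ref{s:col}, and many columns in Section~\ref{s:meso}. In
Sections~\ref{s:key}--\ref{s:main}, $C$ denotes a constant that may change from line to line. It
depends only on $\alpha,\beta,p$ and on a compact subset of $(0,\infty)$ containing $\lambda$.
In particular, it does not depend on $M$.

\subsection{Path entropies and the single linear interface}\label{s:micro}

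{\bf Path entropies.}
Call a path \emph{regular} if its first step is horizontal. A regular path can be appended to any
path without violating self-avoidance. Let $\cP(d,z,t)$ be the set of regular $t$-step paths from
$(0,0)$ to $(d,z)$. Such a path consists of $d$ \emph{stretches}, each made of a horizontal step
followed by a vertical displacement $k\in\Z$. For $|\theta|<\lambda$, $x\ge0$ and $z\in\R$, put
\begin{align*}
g_\lambda(\theta)&=\log\sum_{k\in\Z}e^{-\lambda(1+|k|)+\theta k}
=-\lambda+\log\frac{\sinh\lambda}{\cosh\lambda-\cosh\theta},\\
\sigma_\lambda(x,z)&=\inf_{|\theta|<\lambda}\,[x\,g_\lambda(\theta)-\theta z].
\end{align*}
Note that $g_\lambda(0)=-\lambda+\log\coth(\lambda/2)$. The next proposition is proved in
Appendix~\ref{a:entropy}.

\begin{proposition}\label{p:ent}
{\rm(a)} The function $\sigma_\lambda$ is concave and positively homogeneous, hence
superadditive. It is even in $z$ and non-increasing in $|z|$, with
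$\sigma_\lambda(x,0)=xg_\lambda(0)$ and $\sigma_\lambda(0,z)=-\lambda|z|$. It is convex in
$\lambda$, and $\sigma_{\lambda+s}(x,z)\le\sigma_\lambda(x,z)-s(x+|z|)$ for $s\ge0$.

{\rm(b)} For $0<\delta\le\frac12$,
$\ |\sigma_\lambda(x',z')-\sigma_\lambda(x,z)|\le
C|x'-x|\log\frac1\delta+\lambda\delta|z|+\lambda|z'-z|$.

{\rm(c)} Let $d\in\N$ and $z\in\Z$. Then $\log|\cP(d,z,t)|\le\lambda t+\sigma_\lambda(d,z)$ for
all $t$, and there is a $t\le C(d+|z|)$ with
$\log|\cP(d,z,t)|\ge\lambda t+\sigma_\lambda(d,z)-C\log(1+d+|z|)$.

{\rm(d)} The set $\cP^+(d,t)$ of paths in $\cP(d,0,t)$ that stay in the closed upper half-plane
has at least $|\cP(d,0,t)|/d$ elements.
\end{proposition}

\head{Single linear interface}
Let $\Delta_i(\pi)$ indicate that the midpoint of the $i$-th bond lies strictly below the
horizontal axis, and put
\[
Z^\cI_{d,t}=\sum_{\pi\in\cP(d,0,t)}\exp\Big(\sum_{i=1}^t\xi_i\Delta_i(\pi)\Big).
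\]
By concatenation, $\E\log Z^\cI_{d,t}$ is superadditive in $(d,t)$. For rational $\mu\ge1$,
\[
\mu\phi^\cI(\mu)=\lim_{d\to\infty}\tfrac1d\,\E\log Z^\cI_{d,\mu d}
=\sup_d\tfrac1d\,\E\log Z^\cI_{d,\mu d},
\]
where $d$ runs through the integers with $(\mu-1)d\in2\N_0$. This function of $\mu$ is concave
and extends continuously to $[1,\infty)$; see \cite[Section 2.1 and Appendix B.1]{dHP12}. (There
the first step is free, which does not affect the limit.) Hence \eqref{e:Phi} reads
\[
\Phi(\lambda)=\sup_d\frac{a_d}d=\lim_{d\to\infty}\frac{a_d}d,\qquad
a_d=\sup_t\,[\E\log Z^\cI_{d,t}-\lambda t].
\]

\begin{proposition}\label{p:int}
The function $\Phi$ is finite and convex, and $\Phi(\lambda+s)\le\Phi(\lambda)-s$ for $s\ge0$.
We have $\Phi(\lambda)\ge g_\lambda(0)$, with equality if $\beta\le0$. The supremum defining
$a_d$ is attained at some $t\le Cd$, and $a_d\ge d\,\Phi(\lambda)-C\sqrt{d\log2d}$.
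\end{proposition}

\subsection{Free energy in a single column}\label{s:col}

{\bf Moves and crossings.}
Rescale a column so that its blocks have size $1$. An \emph{interface} is an integer height that
separates two different labels. A \emph{move} has a width $x\ge0$, an initial height $y$ and a
final height $y'$. It is of one of three kinds:
\begin{itemize}
\item an $A$-move has $y,y'$ in one closed $A$-block, and has value $\sigma_\lambda(x,y'-y)$;
\item a $B$-move has $y,y'$ in one closed $B$-block, and has value $\sigma_{\lambda+h}(x,y'-y)$;
\item an $\cI$-move has $y=y'$ at an interface, and has value $x\Phi(\lambda)$.
\end{itemize}
A move \emph{uses} its block, and an $\cI$-move uses both adjacent blocks. We picture moves as
line segments. Widths, values and vertical distances $|y'-y|$ are added over successive moves.
For any sequence of moves with width $x$ and vertical distance $l$,
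Propositions~\ref{p:ent}(a) and~\ref{p:int} give
\begin{equation}\label{e:val}
-C(x+l)\ \le\ \text{value}\ \le\ \min\{x\Phi(\lambda),\ Cx-\tfrac\lambda2l\}.
\end{equation}

A \emph{crossing} is a finite sequence of successive moves of total width $1$. Its \emph{type} is
$\Theta=(l_A,l_B,\iota)$, where $l_A$ and $l_B$ are the vertical distances covered by its
$A$-moves and its $B$-moves. We set $\iota=\cI$ if the crossing touches an interface, and
otherwise $\iota$ is the common label of its moves. The type space $\cV$ consists of the triples
$(l,0,A)$, $(0,l,B)$ and $(l_A,l_B,\cI)$ with non-negative entries. A type is \emph{dry} if
$l_B=0$ and $\iota\ne B$. Define
\begin{gather*}
w_\lambda(l,0,A)=\sigma_\lambda(1,l),\qquad w_\lambda(0,l,B)=\sigma_{\lambda+h}(1,l),\\
w_\lambda(l_A,l_B,\cI)=\max_{\substack{x_A,x_B,x_\cI\ge0\\x_A+x_B+x_\cI=1}}
\big[\sigma_\lambda(x_A,l_A)+\sigma_{\lambda+h}(x_B,l_B)+x_\cI\Phi(\lambda)\big].
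\end{gather*}
This is continuous in $\Theta$ and convex in $\lambda$, and
$w_{\lambda+s}\le w_\lambda-s(1+l_A+l_B)$. Call a crossing \emph{simple} if it has at most
$l_A+l_B+3$ moves and no block is used by more than three of them.

\begin{lemma}\label{l:simple}
A crossing of type $\Theta$ has value at most $w_\lambda(\Theta)$. There is a simple crossing
with the same initial and final heights and with value at least $w_\lambda(\Theta)$.
\end{lemma}

\begin{proof}
The first claim follows from superadditivity. For the second, let $y,y'$ be the initial and final
heights. If $\iota\neq\cI$, take the straight segment and cut it at integer heights. If
$\iota=\cI$, let $k$ be an interface touched by the crossing. The route that goes monotonically
from $y$ to $k$, and then monotonically to $y'$, covers vertical distances at most $l_A$ in oil
and $l_B$ in water. Cut it at integer heights and let $(x_A,x_B,x_\cI)$ be a maximizer in
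$w_\lambda(\Theta)$. Distribute $x_A$ and $x_B$ over the $A$-pieces and the $B$-pieces in
proportion to their heights, and insert an $\cI$-move of width $x_\cI$ at $k$. If one solvent is
absent from the route, then give its width to the $\cI$-move. This loses nothing, because
$\Phi(\lambda)\ge g_\lambda(0)\ge g_{\lambda+h}(0)$.
\end{proof}

Simple crossings can be realized on the lattice.

\begin{proposition}\label{p:col}
Consider a simple crossing from $y$ to $y'$ with value $w$ and vertical distance $l$. Let
$L\ge2$, and let $Y,Y'$ be integers with $|Y-yL|\le1$ and $|Y'-y'L|\le1$. Then there is a
$t\le CL(1+l)$ such that the sum $Z$ of $e^{H(\pi)}$ over the regular $t$-step paths from $(0,Y)$
to $(L,Y')$ satisfies
\[
\E_\omega\log Z\ge\lambda t+Lw-C(1+l)\,L\gep(L).
\]
\end{proposition}

\head{Column free energy}
For $u\ge1+l_A+l_B$, define $\psi$ by
\begin{equation}\label{e:psi}
u\,\psi(\Theta,u)=\inf_\lambda\,[w_\lambda(\Theta)+\lambda u],
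\end{equation}
where $\lambda$ ranges over $(0,\infty)$, or over $(-h,\infty)$ if $\iota=B$. By
Proposition~\ref{p:ent}(c) and \eqref{e:Phi}, $w_\lambda$ is the Legendre transform of the column
free energy of \cite[Section 2.2.2]{dHP12}, so \eqref{e:psi} recovers that function. We will only
use \eqref{e:psi}. Let $\cB$ be the set of Borel functions $\Theta\mapsto u_\Theta$ that are
bounded on compact sets and satisfy $u_\Theta\ge1+l_A+l_B$.

\subsection{Time constant and percolation frequencies}\label{s:meso}

A \emph{block path} across $N$ columns consists of crossings of the columns $j=0,\dots,N-1$ of
$\Omega$, going from height $y_j$ to height $y_{j+1}$. It is \emph{$M$-admissible} if there are
integers $v_0=0,v_1,\dots,v_N$ with $y_j\in[v_j,v_j+1]$ and $|v_{j+1}-v_j|\le M$. Let
$G_N=G_N(M,\lambda)$ be the maximal value of such a path, with $G_0=0$. Let $G_N^{j,k}$ be the
same quantity in the environment $\Omega(j+\cdot,k+\cdot)$.

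By \eqref{e:val} and comparison with a horizontal path, $|G_N|\le CN$ and only paths of vertical
distance at most $CN$ matter. Hence $G_N$ depends on finitely many blocks. By
Lemma~\ref{l:simple} and compactness it is attained by a path whose crossings are simple. We call
such a path \emph{optimal}. Fix $C_0$ such that optimal paths have $|v_j|\le C_0N$ for all $j$.

\begin{proposition}\label{p:time}
{\rm(a)} The limit $\Gamma_M(\lambda)=\lim_{N\to\infty}G_N/N$ exists almost surely and is
non-random. Moreover,
\[
\P(|G_N-\E G_N|>s)\le Ce^{-s^2/(CN)},\qquad
-C\sqrt{N\log2N}\le\E G_N-N\Gamma_M(\lambda)\le C .
\]

{\rm(b)} The function $\Gamma_M$ is convex, and $\Gamma_M(\lambda+s)\le\Gamma_M(\lambda)-s$ for
$s\ge0$. It has a unique zero $f(M)$, which lies in a compact subset of $(0,\infty)$ that does
not depend on $M$.
\end{proposition}

For $r\in\N$, consider the $M$-admissible block paths whose crossings all have vertical distance
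at most $r$. Let $\cR^\Omega_{M,r}$ be the set of weak limits, along sequences $N_k\to\infty$, of
the empirical distributions of the types of such paths across $N_k$ columns. This is a closed
subset of a compact metric space, and it is unaffected by a change of finitely many labels. By
the zero-one law it is almost surely equal to a non-random set $\cR_{p,M,r}$. We put
$\cR_{p,M}=\bigcup_{r\in\N}\cR_{p,M,r}$.

\section{Proof of Propositions~\ref{p:int}, \ref{p:col} and \ref{p:time}}\label{s:props}

A piece of a path need not be regular. In upper bounds we make it regular by putting a horizontal
step in front of it, which raises its width and its length by $1$. For a piece that starts on the
interface, the extra step carries no energy.

\subsection{Proof of Proposition~\ref{p:int}}

Convexity and the bound on $\Phi(\lambda+s)$ are clear from \eqref{e:Phi}. Let
$m=|\cP(d,0,t)|$. The energies of these $m$ paths have non-positive means, so \eqref{e:max} gives
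\[
\E\log Z^\cI_{d,t}\le\log m+C\sqrt{t\log m}\le\tfrac\lambda4t+C\log m .
\]
Proposition~\ref{p:ent}(c) gives $\log m\le\lambda't+d\,g_{\lambda'}(0)$ for every $\lambda'>0$.
Taking $\lambda'$ small, we get $\E\log Z^\cI_{d,t}\le\frac\lambda2t+Cd$. The straight path shows
that $a_d\ge-\lambda d$. Hence $\Phi$ is finite and $a_d$ is attained at some $t\le Cd$. Paths in
$\cP^+(d,t)$ have zero energy, so Proposition~\ref{p:ent}(c,d) yields
$a_d\ge d\,g_\lambda(0)-C\log2d$, and thus $\Phi(\lambda)\ge g_\lambda(0)$. If $\beta\le0$, then
$Z^\cI_{d,t}\le m$ and equality holds. By superadditivity we also have
\begin{equation}\label{e:fill}
a_{d'}+(d-d')\,g_\lambda(0)\le a_d+C\log2d,\qquad1\le d'\le d .
\end{equation}

Let $t\le Cd$ attain $a_{2d}$. Cut a path in $\cP(2d,0,t)$ at its last visit to the interface
with abscissa at most $d$, and at its next visit. The three pieces have widths $d_1\le d$, $d_2$
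and $d_3\le d-1$, and all bonds of the middle piece lie in one solvent. There are at most $Cd^4$
choices for the widths, the lengths and that solvent. By \eqref{e:max} and
Proposition~\ref{p:ent}(c),
\[
a_{2d}\le\max\,[a_{d_1}+(d_2+1)g_\lambda(0)+a_{d_3+1}]+C\sqrt{d\log2d}
\le2a_d+C\sqrt{d\log2d},
\]
where the last step uses \eqref{e:fill} twice. Iterating along $2^kd$ gives
$\Phi(\lambda)\le a_d/d+C\sqrt{(\log2d)/d}$. \qed

\subsection{Proof of Proposition~\ref{p:col}}

Put $D=L\gep(L)=\sqrt{L\log L}$, and let $r\le l+3$ be the number of moves. The \emph{trivial
path} between two points makes all its horizontal steps first. For bounded $L$ the trivial path
proves the claim, by \eqref{e:val}, so we may assume that $L$ is large.

Suppose first that $r>L$. For the trivial path, the mean energy minus $\lambda t$ is at least
$-L[\lambda l_A+(\lambda+h)l_B+C]$. Proposition~\ref{p:ent}(b) with $\delta=1/(2+l)$ gives
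$w\le-\lambda l_A-(\lambda+h)l_B+C\log(2+l)$. The error is at most
$CL\log(2+l)\le C(1+l)\log L$, which suffices.

Now let $r\le L$, and let $x_1,\dots,x_r$ be the widths of the moves. Choose integers
$d_i\ge\max\{1,x_i(L-r)\}$ with sum $L$. Then $\sum_i|d_i-x_iL|\le2r$. Multiply the intermediate
heights by $L$ and round them to integers. By Proposition~\ref{p:ent}(b) with $\delta=1/L$, these
changes alter $Lw$ by at most $Cr\log L$. It is therefore enough to treat one move, of integer
width $1\le d\le L$, between integer heights that we again call $Y,Y'$. We need a set of regular
paths of a common length $t\le CL$ for which $\E\log Z-\lambda t$ is at least the value of this
move minus $CD$. The sets for the successive moves are then concatenated.

\head{$A$-moves and $B$-moves}
Let $\lambda_*=\lambda$ or $\lambda_*=\lambda+h$, respectively, and $K=\lceil L/D\rceil$, so that
$K\log L\le CD$. If $d\le K+1$, then the trivial path suffices, because
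$\sigma_{\lambda_*}(d,Y'-Y)\le-\lambda_*|Y'-Y|+CK\log L$.

Otherwise, let $\tilde Y,\tilde Y'$ be the integer heights closest to $Y,Y'$ among those in the
block at distance at least $C_1D$ from its horizontal sides. Put $d'=\lfloor(d-2)/K\rfloor$, and
let $z'$ be $(\tilde Y'-\tilde Y)/K$ rounded towards zero. Proposition~\ref{p:ent}(c), applied
with $\lambda_*$ to $(d',z')$, provides a length $t'\le CD$. We fix $C_1$ so large that
$t'<C_1D$. Consider the paths that
\begin{itemize}
\item make one horizontal step and go vertically to $\tilde Y$;
\item follow $K$ arbitrary elements of $\cP(d',z',t')$;
\item make the remaining $d-1-Kd'\ge1$ horizontal steps and go vertically to $Y'$.
\end{itemize}
The $K$ middle pieces stay inside the block, and there are at most $CD$ other steps. Hence
\[
\E\log Z-\lambda t\ge K\,[\sigma_{\lambda_*}(d',z')-C\log L]-CD
\ge\sigma_{\lambda_*}(d,Y'-Y)-CD,
\]
by homogeneity and Proposition~\ref{p:ent}(b).

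\head{$\cI$-moves}
By Proposition~\ref{p:int} there is a constant $K$ such that, for $d'\le L/K$, $a_{d'}$ is
attained at some $t'<L$. If $d\le K+1$, use the trivial path. Otherwise use the construction
above, with $\tilde Y=\tilde Y'$ the height of the interface and $z'=0$. The middle pieces see no
other interface. After a reflection if the water lies on top, they contribute
$Ka_{d'}\ge d\,\Phi(\lambda)-CD$, and there are at most $C$ other steps. \qed

\subsection{Proof of Proposition~\ref{p:time}}

(a) An optimal path for $\Omega$ uses at most $CN$ blocks, each of them at most three times. It
becomes a block path in any other environment after relabelling its moves. (An $\cI$-move that no
longer lies on an interface becomes a horizontal move in an adjacent block.) Each relabelled move
changes its value by at most $C$. So Lemma~\ref{l:tal} applies and gives the tail bound.

The final row $v_N$ of an optimal path depends only on the first $N$ columns. Continue this path
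by a vertical move in that row and an optimal path for $G_{N'}^{N,v_N}$. By independence,
$\E G_{N+N'}\ge\E G_N+\E G_{N'}-C$. Hence $\E G_N/N$ converges to a limit $\Gamma_M(\lambda)$,
and $\E G_N\le N\Gamma_M(\lambda)+C$. The tail bound gives almost sure convergence. Conversely,
$G_{2N}\le G_N+\max_{|k|\le2C_0N}G_N^{N,k}$, so the tail bound yields
$\E G_{2N}\le2\E G_N+C\sqrt{N\log2N}$. Iterating gives the lower bound on $\E G_N$.

(b) The first two properties hold for the value of each move (with $s$ multiplied by the width),
and they pass to the maximum and the limit. The horizontal path at height $\frac12$ and
\eqref{e:val} give
\[
p\,g_\lambda(0)+(1-p)\,g_{\lambda+h}(0)\le\Gamma_M(\lambda)\le\Phi(\lambda).
\]
The left side tends to $\infty$ as $\lambda\downarrow0$, and the right side tends to $-\infty$ as
$\lambda\to\infty$. \qed

\section{Proof of Theorems~\ref{t:main} and \ref{t:rate}}\label{s:main}

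Fix $M$ and take $\lambda=f(M)$, so that $\Gamma_M(\lambda)=0$. Step 1 defines a good event for
$\Omega$. On this event, Steps 2--3 show that, for $L\ge2$, $n\ge2L$ and $N=\lceil n/L\rceil$,
\begin{equation}\label{e:key}
|\E_\omega f_{n,L}(M)-\lambda|\le C\,[\gep(L)+\gep(N)] .
\end{equation}
Step 4 deduces Theorem~\ref{t:rate}, and Step 5 the variational formula.

\subsection{Step 1: the good event}

For $N\ge2$, put $s_N=C_2\sqrt{N\log N}$ and
\[
\cG_N=\{|G_i^{j,k}|\le s_N\text{ for all }0\le i,j\le N\text{ and }|k|\le C_0N\}.
\]
By Proposition~\ref{p:time}(a) and a union bound, we can fix $C_2$ such that
$\P(\cG_N^c)\le N^{-2}$. Note that this event depends on $(n,L)$ only through $N$.

On $\cG_N$, consider an optimal path across $N$ columns, whose crossings have values $w_j$ and
vertical distances $l_j$. Its total value is at least $-s_N$, while every initial or final portion
has value at most $s_N$. So every initial portion has value at least $-2s_N$, and
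$w_j\ge-3s_N$. With \eqref{e:val} we get
\begin{equation}\label{e:good}
\sum_{j<i}w_j\ge-2s_N\quad(0\le i\le N),\qquad\max_jl_j\le Cs_N,\qquad\sum_jl_j\le CN .
\end{equation}

\subsection{Step 2: upper bound}

By a \emph{line} we mean a horizontal line with height in $L\Z$. Cut $\pi\in\cW_{n,M}$ after its
last bond in each column. Inside a column, cut it at its first visit to a line, then at its last
visit to that line before it reaches another line or leaves the column, then at its first visit
to the next line, and so on. Each non-empty piece has one of two forms:
\begin{itemize}
\item it lies in one closed block, and none of its bonds lies on a line;
\item it starts and ends on the same line, and meets no other line.
\end{itemize}
Changing lines takes at least $L$ steps, and at most $N$ columns are visited, so there are at
most $5N$ pieces. The \emph{skeleton} of $\pi$ is the list of their widths $d\le L$,
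displacements $|z|\le L$ and lengths $t$. The lengths add up to $n\le NL$, so there are at most
$e^{CN\log L}$ skeletons.

Fix a skeleton $S$. The sum of $e^{H}$ over the paths with this skeleton is at most a product
$e^{F_S}$, with one factor for each piece. For a piece of the second form on an interface, the
factor is a shifted copy of $Z^\cI_{d+1,t+1}$. Its mean logarithm is at most
$\lambda t+d\,\Phi(\lambda)+C$. In any other piece all bonds have the same label, and the factor
is $|\cP(d+1,z,t+1)|$ times the common Boltzmann weight. By Proposition~\ref{p:ent}(b,c), its
mean logarithm is at most $\lambda t+\sigma_{\lambda_*}(d,z)+C\log L$, where
$\lambda_*=\lambda$ in oil and $\lambda_*=\lambda+h$ in water.

After scaling by $1/L$ the pieces become moves. They form an $M$-admissible block path across
some number $i\le N$ of columns, followed by moves of total width at most $1$. Therefore
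\[
\E_\omega F_S\le\lambda n+L\Big(\max_{i\le N}G_i+C\Big)+CN\log L .
\]
By \eqref{e:max}, on $\cG_N$,
\[
n\,\E_\omega f_{n,L}(M)\le\lambda n+CLs_N+CN\log L+C\sqrt{nN\log L}.
\]
Since $NL\le2n$, this is the upper bound in \eqref{e:key}.

\subsection{Step 3: lower bound}

Take the optimal path of Step 1. By changing its first crossing, at a cost of at most $C$, we may
assume that $y_0=0$. Choose integers $Y_j\in(v_jL,(v_j+1)L)$ with $|Y_j-y_jL|\le1$ and $Y_0=1$.
Proposition~\ref{p:col} realizes crossing $j$ by paths from $Y_j$ to $Y_{j+1}$ of a length $t_j$,
with $L\le t_j\le CLs_N$.

We have $\sum_{j<N}t_j\ge n$. Let $i\le N$ be maximal with $\sum_{j<i}t_j\le n$. Concatenate the
paths in the first $i$ columns, and complete them to length $n$ by at most $CLs_N$ horizontal
steps. The resulting paths lie in $\cW_{n,M}$. By Proposition~\ref{p:col} and \eqref{e:good},
\[
n\,\E_\omega f_{n,L}(M)\ge\lambda n+L\sum_{j<i}w_j-CL\gep(L)\sum_{j<N}(1+l_j)-CLs_N
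\ge\lambda n-Cn\,[\gep(L)+\gep(N)].
\]
This completes the proof of \eqref{e:key}.

\subsection{Step 4: proof of Theorem~\ref{t:rate}}

(a) Almost surely, $\cG_N$ holds for all large $N$. By \eqref{e:tail}, for each $\Omega$ and $L$
we have $|f_{n,L}(M)-\E_\omega f_{n,L}(M)|\le C\gep(n)$ with probability at least $1-n^{-3}$.
So, almost surely, this inequality holds for all large $n$ and all $2\le L\le n$. Since
$\gep(n)\le C\gep(L)$, the claim follows from \eqref{e:key}.

(b) Since $\Gamma_M\le\Gamma_\infty$, we have $f(M)\le f(\infty)$. Apply Step 1 to the
unrestricted model, with $\lambda=f(\infty)$. By \eqref{e:good}, on $\cG_N$ its optimal path is
$M$-admissible as soon as $M\ge Cs_N$. In that case $\E G_N(M,\lambda)\ge-Cs_N$, and so
$\Gamma_M(\lambda)\ge-C\gep(N)$ by Proposition~\ref{p:time}(a). By
Proposition~\ref{p:time}(b), $f(\infty)-f(M)\le-\Gamma_M(\lambda)$. For large $M$ we can take
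$N$ of order $M^2/\log M$, which gives the claim. Bounded $M$ are covered by enlarging $C$. \qed

\subsection{Step 5: proof of Theorem~\ref{t:main}}

Theorem~\ref{t:rate}(a) gives the almost sure convergence. Convergence in $L^1$ follows because
$|f_{n,L}(M)|\le\alpha+\log3$. It remains to identify $f(M)$ with the supremum.

By Lemma~\ref{l:simple}, the types $\Theta_j$ of an $M$-admissible block path satisfy
$\sum_{j<N}w_\lambda(\Theta_j)\le G_N(M,\lambda)$, for any $\lambda>0$. Since $w_\lambda$ is
continuous,
\begin{equation}\label{e:rho}
\int w_\lambda\,d\rho\le\Gamma_M(\lambda),\qquad\rho\in\cR_{p,M}.
\end{equation}
By \eqref{e:psi}, $u[\psi(\Theta,u)-\lambda]\le w_\lambda(\Theta)$. Taking $\lambda=f(M)$, we get
$V(\rho,u)\le f(M)$ for all $\rho$ and $u$.

For the converse, let $M<\infty$ and $\lambda=f(M)$. Each crossing of an optimal path has maximal
value given its end heights, which differ by at most $M+1$. By \eqref{e:val}, its vertical
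distance is at most $C(M+1)$. Hence the empirical distributions of optimal paths have a limit
point $\rho\in\cR_{p,M}$, and $\int w_\lambda\,d\rho\ge\lim G_N/N=0$. Let $u_\Theta$ be minus the
right derivative of $w_\lambda(\Theta)$ in $\lambda$. Then $u\in\cB$, and by convexity the
infimum in \eqref{e:psi} with $u=u_\Theta$ is attained at $\lambda$. So
\[
V(\rho,u)=\lambda+\frac{\int w_\lambda\,d\rho}{\int u\,d\rho}\ge f(M).
\]
For $M=\infty$, use that $\cR_{p,M'}\subset\cR_{p,\infty}$ and that $f(M')\to f(\infty)$ as
$M'\to\infty$. \qed

\section{Proof of Theorem~\ref{t:conc}}\label{s:conc}

The proof is by contradiction. After the preparations in Section~\ref{s:prep}, we exclude an
affine piece without localization in Section~\ref{s:deloc}, and an affine piece with localization
in Section~\ref{s:loc}.

\subsection{Preparations}\label{s:prep}

\begin{lemma}\label{l:ren}
For every $\lambda>0$ there is a $C$ such that, for all $s\in\N$,
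\[
\sum_de^{-dg_\lambda(0)-\lambda s}|\cP(d,0,s)|\le1,\qquad
\sum_de^{-dg_\lambda(0)-\lambda s}|\cP^+(d,s)|\ge\frac1{Cs^2}.
\]
\end{lemma}

\begin{proof}
Draw i.i.d.\ stretches with law $e^{-g_\lambda(0)-\lambda(1+|k|)}$, $k\in\Z$. Then
$q_s(z)=\sum_de^{-dg_\lambda(0)-\lambda s}|\cP(d,z,s)|$ is the probability that a stretch ends at
time $s$ and height $z$. This gives the first bound. By the renewal theorem,
$\inf_s\sum_zq_s(z)>0$. By symmetry and Cauchy--Schwarz,
$q_{2s}(0)\ge\sum_zq_s(z)^2\ge1/(Cs)$. Also $q_{2s+1}(0)\ge q_1(0)q_{2s}(0)$. Now use
Proposition~\ref{p:ent}(d), with $d\le s$.
\end{proof}

Suppose that $\mu\phi^\cI(\mu)$ is affine on $[\mu_1,\mu_2]$, with slope $\lambda$. We may take
$1<\mu_1<\mu_2$ rational. Since $\Phi(\lambda')\ge g_{\lambda'}(0)\to\infty$ as
$\lambda'\downarrow0$, the concave function $\mu\phi^\cI(\mu)$ is unbounded above, and so
$\lambda>0$. Put $c=\Phi(\lambda)\ge g_\lambda(0)$. For every rational $\mu\in[\mu_1,\mu_2]$,
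\begin{equation}\label{e:flat}
\E\log Z^\cI_{d,t}=\lambda t+cd+o(t),\qquad t=\mu d\to\infty,\quad t-d\in2\N .
\end{equation}
Define
\[
\cZ_n=\sum_{d=1}^ne^{-cd-\lambda n}Z^\cI_{d,n}.
\]
Each term has mean logarithm at most $0$, so $\E\log\cZ_n\le o(n)$ by \eqref{e:max}. By
superadditivity and \eqref{e:tail},
\begin{equation}\label{e:zero}
\E\log\cZ_n\le0\quad\text{for all }n,\qquad
\limsup_{n\to\infty}\tfrac1n\log\cZ_n\le0\quad\text{almost surely}.
\end{equation}

\subsection{The case $c=g_\lambda(0)$}\label{s:deloc}

{\bf Step 1: a positive energy.}
Pick a rational $\mu\in[\mu_1,\mu_2]$ with $\mu\ne-\partial_\lambda g_\lambda(0)$. Then
$\lambda'\mu+g_{\lambda'}(0)<\lambda\mu+c$ for some $\lambda'>0$. Let $t=\mu d$ be as in
\eqref{e:flat}, write $Z=Z^\cI_{d,t}$, and let $\langle\cdot\rangle$ be the corresponding Gibbs
average. By Proposition~\ref{p:ent}(c) there is a $\delta>0$ such that
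$\E\log Z-\log|\cP(d,0,t)|\ge\delta t$ for large $t$. Jensen's inequality gives
$\log Z-\log|\cP(d,0,t)|\le\sum_i\xi_i\langle\Delta_i\rangle$. Since $\alpha\ge0$, it follows
that
\begin{equation}\label{e:posen}
\beta\sum_{i=1}^t\E\big[1\{\omega_i=B\}\langle\Delta_i\rangle\big]\ge\delta t .
\end{equation}
In particular $\beta>0$.

\head{Step 2: tilting the disorder}
For $0<\tau\le\frac14$, let $\P_\tau$ be the law obtained by turning each $A$-monomer into a
$B$-monomer with probability $2\tau$, independently. By Jensen's inequality,
\[
\E_\tau\log Z-\E\log Z\ge2\tau(\alpha+\beta)\sum_{i=1}^t
\E\big[1\{\omega_i=A\}\langle\Delta_i\rangle\big].
\]
Changing $\omega_i$ from $A$ to $B$ multiplies $\langle\Delta_i\rangle$ by at most
$e^{\alpha+\beta}$. So, by \eqref{e:posen}, the right side is at least $\kappa\tau t$, where
$\kappa>0$ depends neither on $\tau$ nor on $t$. By \eqref{e:flat} and \eqref{e:tail}, the event
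\[
E=\{\log Z\ge\lambda t+cd+\tfrac12\kappa\tau t\}
\]
has $\P_\tau(E)\ge\frac12$ for large $t$. The density of $\P_\tau$ on the first $t$ monomers has
second moment $(1+4\tau^2)^t$ under $\P$. By Cauchy--Schwarz,
$q:=\P(E)\ge\frac14e^{-4\tau^2t}$.

\head{Step 3: rare stretches}
Divide $\omega$ into consecutive words of length $t$, and call a word good if it satisfies $E$.
The spacings $\nu_1,\nu_2,\dots$ between good words, counted in words, are i.i.d.\ geometric with
mean $1/q$. Keep only the paths that follow an element of $\cP(d,0,t)$ during each good word, and
an element of some $\cP^+(\cdot,\cdot)$ between consecutive good words. By Lemma~\ref{l:ren}, for
$n=t(\nu_1+\dots+\nu_k)$,
\[
\log\cZ_n\ge\sum_{i=1}^k\big[\tfrac12\kappa\tau t-2\log(t\nu_i)-C\big].
\]
The summands have mean at least $\frac12\kappa\tau t-8\tau^2t-2\log t-C$, with $C$ independent of
$\tau$ and $t$. This is positive when $\tau<\kappa/16$ and $t$ is large. The law of large numbers
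now contradicts \eqref{e:zero}.

\subsection{The case $c>g_\lambda(0)$}\label{s:loc}

Let $\mathbf P$ be the Gibbs measure associated with $\cZ_n$, and let $D(\pi)$ be the width of
$\pi$. By \eqref{e:flat}, the widths $n/\mu_1$ and $n/\mu_2$ both carry weight $e^{o(n)}$. We
show that two independent paths cannot have such different widths. Put
$\delta_0=1/\mu_1-1/\mu_2$ and $\delta=\delta_0/136$.

\head{Step 1: long excursions are rare}
An \emph{excursion} is a piece of path between two successive visits to the interface. Let $\cA$
be the set of paths that make more than $\delta n$ steps in excursions longer than $R$. Let
$\cZ_n(\cA)$ be their contribution to $\cZ_n$. We claim that there are $R\ge2$ and $\kappa>0$
such that, for large $n$,
\begin{equation}\label{e:long}
\E\log\cZ_n(\cA)\le-\kappa n .
\end{equation}

Choose $\lambda'<\lambda$ with $g_{\lambda'}(0)\le c$. Fix the time intervals and the sides of
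the long excursions, for which there are at most $\exp(Cn(\log R)/R)$ choices. The corresponding
sum is at most a product with at most $2n/R+1$ factors. A long excursion of length $s$ gives a
factor with mean logarithm at most $C-(\lambda-\lambda')s$, by Lemma~\ref{l:ren} with $\lambda'$
and because $h\ge0$. A piece of length $s$ between long excursions gives at most $C$ times a
shifted copy of $\cZ_{s+1}$, so its mean logarithm is at most $C$ by \eqref{e:zero}. Hence
\eqref{e:max} gives
\[
\E\log\cZ_n(\cA)\le-(\lambda-\lambda')\delta n+Cn\gep(R),
\]
with $C$ independent of $R$. This proves \eqref{e:long}.

\head{Step 2: two replicas meet often}
Fix $\omega$, and let $\pi,\pi'$ be independent with law $\mathbf P$. Call $i$ a \emph{meeting}
if the $i$-th steps of both paths are horizontal steps on the interface. Divide time into
\emph{cells} of $S=2R+5$ steps, and divide the cells into \emph{groups} of $m$ consecutive cells.
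The number $m$ is chosen below, and we take $n$ to be a multiple of $mS$. A cell is \emph{low} if
both paths are within distance $R$ of the interface at both of its ends.

A time at which a path is further than $R$ from the interface lies in an excursion of length
$s>2R$. Such an excursion contains at most $s/S+1\le4s/S$ ends of cells. So if
$\pi,\pi'\notin\cA$, then at most a fraction $16\delta$ of the cells are not low. In that case,
at most a fraction $32\delta$ of the groups have fewer than $m/2$ low cells.

Condition on the heights of both paths at the ends of all cells, and on their last steps in all
cells. Then the portions of the two paths in the various cells are independent. In a low cell,
each path can proceed as follows. It makes a horizontal step, goes vertically to the interface,
follows the interface, goes vertically to the height prescribed one step before the end, makes a
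horizontal step, and makes the prescribed last step. In this filling, step $R+2$ of the cell is a
horizontal step on the interface. There are at most $3^S$ fillings, and the ratios of their
weights are at most $e^{(|c|+2\alpha)S}$. So each low cell contains a meeting with conditional
probability at least some $\kappa_1>0$ that does not depend on $n$ and $\omega$.

Choose $m$ with $(1-\kappa_1)^{m/2}\le\delta$. Let $F$ be the event that at most a fraction
$34\delta$ of the groups contain no meeting. By Hoeffding's inequality,
\begin{equation}\label{e:meet}
\mathbf P^{\otimes2}(\pi,\pi'\notin\cA,\ F^c)\le e^{-2\delta^2n/(mS)} .
\end{equation}

\head{Step 3: exchanging pieces}
Cut $\{1,\dots,n\}$ after every meeting, into intervals $J_1,J_2,\dots$ Exchanging the steps of
$\pi$ and $\pi'$ on any one interval preserves self-avoidance, the product of the weights, and
the set of meetings. Hence, given the orbit of $(\pi,\pi')$ under these exchanges,
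$D(\pi)-D(\pi')$ is a sum of independent symmetric variables, the $j$-th of which is bounded by
$|J_j|$.

An interval of length $s>4mS$ contains at least $s/(2mS)$ groups without a meeting. On $F$, such
intervals therefore have total length at most $68\delta n=\delta_0n/2$. Hoeffding's inequality
for the remaining intervals gives
\begin{equation}\label{e:swap}
\mathbf P^{\otimes2}\big(F,\ |D(\pi)-D(\pi')|\ge\delta_0n\big)\le2e^{-\delta_0^2n/(32mS)} .
\end{equation}

\head{Step 4: conclusion}
Let $n\to\infty$ through the multiples of $mS$ for which $d_1=n/\mu_1$ and $d_2=n/\mu_2$ are
integers with the parity of $n$. Since $d_1-d_2=\delta_0n$, \eqref{e:meet} and \eqref{e:swap}
give, for some $\kappa_2>0$ and all $\omega$,
\[
\prod_{i=1,2}e^{-cd_i-\lambda n}Z^\cI_{d_i,n}\le2\,\cZ_n(\cA)\,\cZ_n+3e^{-\kappa_2n}\cZ_n^2 .
\]
We now use \eqref{e:tail}. With probability tending to $1$, the left side is $e^{o(n)}$ by
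\eqref{e:flat}, whereas the right side is exponentially small by \eqref{e:zero} and
\eqref{e:long}. This contradiction completes the proof of Theorem~\ref{t:conc}. \qed

\section{Proof of Theorem~\ref{t:phase}}\label{s:phase}

Take $M=\infty$. For $\lambda>0$, $\eta\ge0$ and $c\ge g_\lambda(0)$, let
$\Gamma(\lambda;\eta,c)$ be the time constant obtained when $B$-moves have value
$\sigma_{\lambda+\eta}$ and $\cI$-moves have value $c$ per unit width. Lemma~\ref{l:simple},
Proposition~\ref{p:time}(a) and \eqref{e:rho} apply with the same proofs. Then $f$ is the zero of
$\Gamma(\lambda;h,\Phi(\lambda))$. By Proposition~\ref{p:int}, $f_\cD$ is the zero of
$\Gamma(\lambda;h,g_\lambda(0))$.

\begin{proposition}\label{p:strict}
$\Gamma(\lambda;\eta,c)$ is strictly increasing in $c$ and strictly decreasing in $\eta$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:phase} subject to Proposition~\ref{p:strict}]
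The number $\Gamma(f_\cD;h,\Phi(f_\cD))$ is positive if $\Phi(f_\cD)>g_{f_\cD}(0)$, and zero
otherwise. This gives (a). Part (b) follows from the strict monotonicity in $\eta$. For (c), note
that $\Gamma(f;h+1,\Phi(f))<0$. By convexity in $\lambda$, and hence continuity, there is a
$\lambda<f$ with $\Gamma(\lambda;h+1,\Phi(\lambda))<0$. On dry types $w_\lambda$ does not depend
on $\eta$, since $x_B=0$ is optimal there. So \eqref{e:rho} gives $\int w_\lambda\,d\rho<0$ for
every $\rho\in\cR_{p,\infty}$ carried by dry types. Therefore $V(\rho,u)\le\lambda<f$ for all
such $\rho$ and all $u$.
\end{proof}

We turn to Proposition~\ref{p:strict}. Fix $(\lambda,\eta,c)$ with $\eta+c-g>0$, where
$g=g_\lambda(0)$, and write $\Gamma=\Gamma(\lambda;\eta,c)$. Constants may depend on these
parameters and on $p$. The \emph{$B$-length} of a block path is the sum of the widths and the
vertical distances of its $B$-moves. Its \emph{$\cI$-width} is the total width of its
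$\cI$-moves. We will prove the following.

\begin{quote}
$(*)$ There is a $\kappa>0$ such that, for infinitely many $N$, an optimal path across $N$
columns has expected $B$-length at least $\kappa N$. If $c>g$, then it also has expected
$\cI$-width at least $\kappa N$.
\end{quote}

Evaluating this path with other parameters, and using Proposition~\ref{p:ent}(a), we get
$\Gamma(\lambda;\eta',c)\ge\Gamma+\kappa(\eta-\eta')$ for $0\le\eta'<\eta$, and
$\Gamma(\lambda;\eta,c')\ge\Gamma+\kappa(c'-c)$ for $c'>c>g$. Together with weak monotonicity at
$c=g$, this proves the proposition.

The \emph{deficit} of a move of width $x$ is $cx$ minus its value. It is zero for an $\cI$-move,
at least $(c-g)x$ for an $A$-move, and at least $(\eta+c-g)x$ for a $B$-move. By the definition
of $\sigma_\lambda$, moves of total width $x$ and vertical distance $l$ satisfy
\begin{equation}\label{e:def}
\text{deficit}\ge\theta l-x\,[g_\lambda(\theta)-g],\qquad0\le\theta<\lambda .
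\end{equation}

\subsection{Step 1: $\Gamma<c$}

Put $q=1-(1-p)^5$ and choose $m$ with $q^{m/2}\le\frac1{64}$. Since $g_\lambda'(0)=0$, there is a
$\theta\in(0,\lambda)$ with $m[g_\lambda(\theta)-g]\le\theta/2$. Put
$\delta=\frac12\min\{\theta,\eta+c-g\}$.

Suppose that a path enters a group of $m$ columns in row $v$ and has deficit at most $\delta$
there. By \eqref{e:def} its vertical distance in the group is at most $1$. Its $B$-moves there
have total width at most $\frac12$. So each of the $m$ columns has an $A$-block in one of the
rows $v-2,\dots,v+2$. For given $v$, this has probability $q^m$.

Now suppose that a path across $k$ such groups has deficit at most $k\delta/2$. Then at least
half of the groups have deficit at most $\delta$. By \eqref{e:def} the total vertical distance is
at most $k$, so $\sum_i|v_{(i+1)m}-v_{im}|\le2k$. There are at most $2^k\binom{3k}k\le16^k$ such
sequences of rows, and $2^k$ sets of groups. Hence such a path exists with probability at most
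$32^kq^{mk/2}\le2^{-k}$. It follows that $\Gamma\le c-\delta/(2m)$.

\subsection{Step 2: inserting columns}

Put $\gamma=(c-\Gamma)/3>0$, and let $K$ be a large integer, to be fixed in Step 4. Since
$\E G_N/N\to\Gamma$, there are infinitely many multiples $N$ of $K$ with
$\E G_{N+K}-\E G_N\le(\Gamma+\gamma)K$. Fix such an $N$ and a $j\in\{0,K,\dots,N\}$. We call the
columns $j,\dots,j+K-1$ the \emph{window}.

Let $\hat\Omega$ be the environment with the window deleted. It has the same law as $\Omega$.
Write $\hat G=G_N(\hat\Omega)$ and $G=G_{N+K}(\Omega)$. Choose an optimal path for $\hat G$ as a
function of $\hat\Omega$, let $\hat y$ be its height $y_j$, and put $k=\lfloor\hat y\rfloor$.
Inserting a horizontal segment into this path shows that $G\ge\hat G-CK$. By Markov's inequality,
the event
\[
E=\{G\le\hat G+(\Gamma+2\gamma)K\}
\]
has probability at least some $\kappa_0>0$ that does not depend on $j$ and $N$.

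\subsection{Step 3: planting an island}

In each column of the window, let $k^-<k<k^+$ be the nearest rows below and above $k$ that have
label $B$. Change $\Omega$ into $\Omega'$ in two stages. First give label $B$ to all rows between
$k^-$ and $k^+$. Then give label $A$ to row $k$ in all columns of the window except the first and
the last. These $A$-blocks form the \emph{island} $[j+1,j+K-1]\times[k,k+1]$, which is surrounded
by a ring of $B$-blocks. Every other $A$-block of $\Omega'$, and every interface of $\Omega'$ not
on the island, is already present in $\Omega$.

The labels in the window are independent of $k$. So there is an $R=R(K)$ such that the event $E'$
that $|k^\pm-k|\le R$ in all columns of the window has probability at least $1-\kappa_0/2$. On
$E'$, the change is confined to $(2R+1)K$ blocks whose positions are determined by $\hat\Omega$,
and $\hat\Omega$ is not changed. Condition on the labels of all other blocks. We find that the
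set of environments $\Omega'$ obtained from some $\Omega\in E\cap E'$ has probability at least
\[
\kappa_1=\tfrac12\kappa_0\min\{p,1-p\}^{(2R+1)K}.
\]

\subsection{Step 4: optimal paths visit the island}

Let $\Omega\in E\cap E'$ and $G'=G_{N+K}(\Omega')$. Insert into the optimal path for $\hat G$ a
passage along the lower side of the island, which has deficit at most $C$. This gives
\begin{equation}\label{e:gain}
G'\ge\hat G+cK-C\ge G+\gamma K-C .
\end{equation}
Here and below, $C$ does not depend on $K$.

Take any optimal path for $G'$. An \emph{island move} is an $A$-move in the island or an
$\cI$-move on its boundary. By Step 3, every other move can be performed in $\Omega$ with at
least the same value. So, for large $K$, \eqref{e:gain} forces the path to make island moves. Let
$x$ be the width of the portion from its first to its last island move. This portion has value at
most $cx$. In $\Omega$ it can be replaced by a horizontal and a vertical segment in row $k$, of
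total value at least $-C(x+1)$. Hence $G'\le G+C(x+1)$, and \eqref{e:gain} gives
$x\ge\gamma K/C-C$.

To reach the island the path has to traverse the ring, so its $B$-length in the window is at
least $1$. Moreover, the portion just considered could be replaced in $\Omega'$ by two vertical
moves and a passage along the lower side of the island. By optimality its deficit is therefore at
most $2\lambda$. If $c>g$, then its $\cI$-width is at least $x-2\lambda/(c-g)$. We fix $K$ so
large that this is at least $1$.

Thus, for each of the $N/K+1$ disjoint windows, the following holds with probability at least
$\kappa_1$. Every optimal path across $N+K$ columns has $B$-length at least $1$ in the window
and, if $c>g$, also $\cI$-width at least $1$ there. Summing over the windows gives $(*)$ with
$\kappa=\kappa_1/K$. \qed

\appendix

\section{Path entropies: proof of Proposition~\ref{p:ent}}\label{a:entropy}

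(a) The function $\sigma_\lambda$ is an infimum of linear functions, and $g_\lambda$ is even and
minimal at $0$. This gives the first two sentences. Convexity in $\lambda$ holds because
$g_\lambda(\theta)$ is jointly convex in $(\lambda,\theta)$. Termwise comparison gives
$g_{\lambda+s}(\theta+s)\le g_\lambda(\theta)-s$, which yields the last claim for $z\ge0$, and
hence for all $z$.

(b) Clearly $\sigma_\lambda$ is $\lambda$-Lipschitz in $z$. Let $x\le x'$. Superadditivity gives
$\sigma_\lambda(x',z)\ge\sigma_\lambda(x,z)+(x'-x)g_\lambda(0)$. Replacing $\theta$ by
$(1-\delta)\theta$ in the infimum gives
\[
\sigma_\lambda(x',z)\le\sigma_\lambda(x,z)+(x'-x)\,g_\lambda((1-\delta)\lambda)+\lambda\delta|z|,
\]
and $g_\lambda((1-\delta)\lambda)\le C\log\frac1\delta$.

(c) By symmetry we may take $z\ge0$. Choose $\theta\in[0,\lambda)$ with
$g_\lambda'(\theta)=z/d$. Let $X$ be the sum of $d$ i.i.d.\ variables whose law on $\Z$ is
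proportional to $e^{-\lambda|k|+\theta k}$. Then $X$ has mean $z$, and
\begin{equation}\label{e:tilt}
\sum_te^{-\lambda t}|\cP(d,z,t)|=e^{\sigma_\lambda(d,z)}P(X=z).
\end{equation}
This gives the upper bound. The law of $X$ is log-concave, being a convolution of log-concave
sequences. By Jensen's inequality, $-\log P(X=z)$ is at most the entropy of $X$, which is at most
$C+\log(1+E|X|)$. The negative part of each summand has mean at most $C$, so $E|X|\le z+Cd$.
Hence \eqref{e:tilt} is at least $e^{\sigma_\lambda(d,z)}/(C(d+z))$.

Now $\sigma_\lambda(d,z)\ge-\lambda(d+z)$, while the upper bound with $\lambda/2$ shows that the
$t$-th term in \eqref{e:tilt} is at most $e^{-\lambda t/2+Cd}$. So the terms with $t\le C(d+z)$
carry at least half of the sum. The largest of them gives the lower bound.

(d) Permute the $d$ stretches cyclically, so that the path starts at a point of minimal height.
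This maps $\cP(d,0,t)$ to $\cP^+(d,t)$ and is at most $d$-to-one. \qed

\section{Concentration of measure}\label{a:conc}

Let $F$ be a function of $n$ independent variables that changes by at most $b$ when one variable
is changed. The bounded differences inequality \cite{M89} states that
$\E e^{s(F-\E F)}\le e^{s^2b^2n/8}$ for all $s\in\R$. Consequently, for such functions
$F,F_1,\dots,F_m$,
\begin{gather}
\P(|F-\E F|>s)\le2e^{-2s^2/(b^2n)},\label{e:tail}\\
\E\log\sum_{i=1}^me^{F_i}\le\max_i\E F_i+\log m+b\sqrt{\tfrac12n\log m}.\label{e:max}
\end{gather}
We apply these with $b=\alpha+\beta$, to logarithms of partition functions and of products of
partition functions over disjoint sets of monomers. For the emulsion we use the following
standard form of Talagrand's inequality.

\begin{lemma}\label{l:tal}
Let $F$ be a function of finitely many independent variables. Suppose that for every
configuration $\Omega$ there is a set $S$ of at most $m$ coordinates such that
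$F(\Omega')\ge F(\Omega)-b\,|\{i\in S\colon\Omega_i'\ne\Omega_i\}|$ for all $\Omega'$. Then
$\P(|F-\E F|>s)\le Ce^{-s^2/(Cb^2m)}$, with $C$ universal.
\end{lemma}

\begin{proof}
If $F(\Omega)\ge a+s$, then the convex distance from $\Omega$ to $\{F\le a\}$ is at least
$s/(b\sqrt m)$. By \cite[Theorem 4.1.1]{T95},
$\P(F\le a)\,\P(F\ge a+s)\le e^{-s^2/(4b^2m)}$. This gives Gaussian tails around a median, and
hence around the mean.
\end{proof}

\end{document}
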